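\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[body={15cm,23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathcal I}
\newcommand{\Iq}{\mathcal I_{qc}}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\mm}{\mathbf m}
\newcommand{\g}{\nabla}
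\DeclareMathOperator{\dist}{dist}

\title[Homogenization without convexity or separation of scales]
{Multiscale Homogenization without Convexity\\ or Separation of Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limits of the functionals
\[
u\mapsto\int_\Om f\Bigl(x,\frac{x}{\rho_1(\e)},\ldots,\frac{x}{\rho_n(\e)},\g u(x)\Bigr)dx
\]
for arbitrary scales $\rho_1,\ldots,\rho_n$. The integrand is periodic in the
oscillating variables and has standard $p$-growth; it may be nonconvex, and
discontinuous in the space variables. We also find the necessary and sufficient
condition on the scales for the limit to exist for every continuous integrand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
When several periodic microstructures are superposed, each of them is usually
assumed to be infinitely finer than the previous one. If two periods are
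comparable, the microstructures interfere. The composite may then be
quasiperiodic, or develop a pattern on a new length, which can be as large as
the body itself.

To describe all these situations at once we consider the functionals
\begin{equation}\label{F}
F_\e(u):=\int_\Om f\bigl(x,A_\e x,\g u(x)\bigr)\,dx,\qquad u\in W^{1,p}(\Om,\R^m),
\end{equation}
extended by $+\infty$ to the rest of $L^p(\Om,\R^m)$. Here $\Om\subset\R^d$ is
nonempty, bounded and open, $A_\e$ is any real $N\times d$ matrix, and $f=f(x,y,z)$
is a Borel function on $\Om\times\T^N\times\M^{m\times d}$, continuous in $z$,
with $\T^N:=\R^N/\Z^N$. The model case is
\begin{equation}\label{scalar}
N=nd,\qquad A_\e x=\Bigl(\frac{x}{\rho_1(\e)},\ldots,\frac{x}{\rho_n(\e)}\Bigr),
\qquad\rho_j(\e)\to0^+ .
\end{equation}

Our starting point is the main theorem of Barchiesi \cite[Section 5]{Bar}. It gives
the $\Gamma$-limit in the case \eqref{scalar} when $f$ is convex in $z$ and satisfies
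Assumption \ref{a1} below, the scales are \emph{separated}
($\rho_{j+1}/\rho_j\to0$), and $f$ is \emph{admissible}. The last word means that
$f$ is continuous on sets $X\times Y^n\times\M^{m\times d}$, where $X\subset\Om$ and
$Y\subset\T^d$ are compact and have complements of arbitrarily small measure.
We remove convexity and separation, and we weaken admissibility. The hypotheses
become the following.

\begin{ass}\label{a1}
There are $p\in(1,+\infty)$ and $c_1,c_2>0$ with
$c_1|z|^p\le f(x,y,z)\le c_2(1+|z|^p)$.
\end{ass}
\begin{ass}\label{a2}
The family $A_\e$ is \emph{coherent}: for all $k,l\in\Z^N$ the point
$[\,1:A_\e^Tk:A_\e^Tl\,]$ of the projective space $\R\mathrm P^{2d}$ has a limit as
$\e\to0^+$.
\end{ass}
\begin{ass}\label{a3}
$f$ is \emph{regular}: it can be approximated in measure by continuous integrands,
both along the graphs of $x\mapsto A_\e x$ and in the limit (Definition \ref{regular}).
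\end{ass}

\noindent
Every sequence of matrices has a coherent subsequence, so Assumption \ref{a2} only
selects one of the possible limits. Admissible integrands are regular for all
coherent scales \eqref{scalar}. We prove three things.
\begin{itemize}
\item[(i)] Under Assumptions \ref{a1}--\ref{a3} the family $F_\e$ $\Gamma$-converges.
After an integer change of the variable $y$, the limit is given by an iterated
quasiperiodic formula (Theorem \ref{main}). Thus all the $\Gamma$-limits are identified
for any admissible integrand and any scales. In the convex case a single cell
problem suffices (Theorem \ref{convex}).
\item[(ii)] Assumption \ref{a2} is optimal. If $d,m\ge2$, it is necessary and
sufficient for $\Gamma$-convergence to hold for every continuous $f$. We give the exact
condition also for $\min\{d,m\}=1$ and for convex integrands (Theorem \ref{sharp}).
\item[(iii)] For mixtures of two materials, the geometries for which the formula is
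always valid are exactly those obeying the Riemann--Lebesgue lemma. For a merely
Borel $f$ the formula is valid in probability with respect to a random shift
of $y$ (Corollary \ref{rough}).
\end{itemize}
We retain Assumption \ref{a1}. The formula is false, in general, without coerciveness
or for $p=1$ (Example \ref{growth}).

For separated scales, linear equations were treated by Allaire and Briane \cite{AB}
and convex functionals by Braides and Lukkassen \cite{BL}. Nonconvex iterated formulas,
for the scales $\e^j$, are in \cite[Chapter 22]{BD}, under a uniform continuity
condition in the slower variables, and in the work of Babadjian and Ba\'{\i}a \cite{BB},
where $f$ is measurable in $x$ and continuous in $y$. Measurable dependence on the
oscillating variables is pointed out in \cite{BB} as a case that its method does not reach.
The case $A_\e=B/\e$, with $B$ fixed, belongs to the almost periodic theory of Braides
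\cite{Br}, \cite[Chapters 15 and 17]{BD}; see also \cite{FFV}.

Without separation, Tassa \cite{Tas} showed that weak limits of multiscale functions are
averages over affine subtori. For linear elliptic equations with continuous or H\"older
coefficients, Niu and Zhuge \cite{NZ1,NZ2} introduced a reduction and reperiodization of
the scales in order to prove uniform regularity. Their program has recently led to
uniform Lipschitz bounds and to corrector estimates for arbitrary frequency matrices
\cite{NWXZ}. An example in which resonance produces a macroscopic pattern is in
\cite[Section 7.1]{NXZ}. As far as we know, a description of the limits of nonconvex
functionals for arbitrary scales, and the criterion in (ii), have not appeared before.

The passage from continuous to discontinuous integrands is a closure argument of the kind
developed in \cite[Chapter 17]{BD} and by Braides, Dal Maso and Le Bris \cite{BDL}. The main
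difficulty lies elsewhere. Since the ratios of the scales converge at no prescribed
rate, the medium resembles a quasiperiodic one only on cubes much smaller than $\Om$.
On the other hand, a nonconvex energy can be lowered by oscillations much longer than
the period \cite{Mu}. Lemma \ref{key} shows that nothing is gained beyond a long but
finite range of lengths.

Section 2 collects some tools on minimum problems in cubes. Sections 3 and 4 deal with
Assumptions \ref{a2} and \ref{a3}. The main theorem is stated and proved in Section 5, and
specialized to convex integrands in Section 6. Section 7 contains the converse results.

\section{Minimum problems on cubes}

\noindent
The following notation is in force throughout.
\begin{itemize}
\item $\M:=\M^{m\times d}$ and $Q_T:=(-T/2,T/2)^d$. A \emph{cube} is a set $x+Q_T$.
\item $\I$ is the set of continuous $g:\M\to\R$ with $c_1|z|^p\le g(z)\le c_2(1+|z|^p)$.
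It is complete and separable for the metric
\[
D(g,g'):=\sum_{j\ge1}2^{-j}\min\{1,\|g-g'\|_j\},\qquad\|g\|_R:=\max_{|z|\le R}|g(z)|.
\]
On $\I$ we have $D(g,g')\le2^{-j}+\|g-g'\|_j$ and $\|g-g'\|_R\le C_RD(g,g')$.
\item $\Iq$ is the closed set of quasiconvex elements of $\I$, and $\RR g\in\Iq$ is the
quasiconvex envelope of $g\in\I$.
\item An \emph{integrand} on a metric space $X$ is a Borel map $f:X\to\I$. We write
$f(x,z)$ for $f(x)(z)$.
\item For an integrand $f$ on a cube $Q$,
\[
\mm(f,Q)(z):=\inf\Bigl\{\fint_Qf(x,z+\g\phi)\,dx:\ \phi\in W^{1,p}_0(Q,\R^m)\Bigr\}.
\]
\item $\Gamma$-limits refer to the strong topology of $L^p$. A family $\Gamma$-converges if
it does so, with the same limit, along every sequence $\e_h\to0^+$. Whatever is said of
families applies to sequences.
\end{itemize}

If $g\in\I$ does not depend on $x$, then $\mm(g,Q)=\RR g$; see \cite{Dac}. A change of
variables gives
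\begin{equation}\label{scaling}
\mm(f,x+Q_{|t|T})=\mm\bigl(f(x+t\,\cdot),Q_T\bigr)\qquad\text{for }t\in\R\setminus\{0\}.
\end{equation}
If $Q^i$ are finitely many disjoint cubes in $Q$, gluing competitors gives
\begin{equation}\label{subadd}
|Q|\,\mm(f,Q)(z)\le\sum_i|Q^i|\,\mm(f,Q^i)(z)+c_2(1+|z|^p)\Bigl|Q\setminus\bigcup_iQ^i\Bigr|.
\end{equation}
If $\mu$ is a finite Borel measure on a compact metric space, continuous integrands are
dense among all integrands for the distance $\int D(f,g)\,d\mu$. Indeed, one applies the
theorems of Lusin and Tietze, and truncates the extension between $c_1|z|^p$ and
$c_2(1+|z|^p)$.

We shall use the classical compactness theorem, together with the convergence of
Dirichlet problems \cite[Theorem 12.5 and Proposition 11.7]{BD}.

\begin{teo}\label{compact}
Let $f_h$ be integrands on a bounded open set $U\subset\R^d$. There are a subsequence and
an integrand $\varphi:U\to\Iq$ such that $\int_Uf_h(x,\g u)\,dx$ $\Gamma$-converges to
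$\int_U\varphi(x,\g u)\,dx$, all functionals being $+\infty$ outside $W^{1,p}(U,\R^m)$, and
$\mm(f_h,Q)(z)\to\mm(\varphi,Q)(z)$ for every cube $Q\subseteq U$ and every $z\in\M$.
\end{teo}

The elements of $\Iq$ satisfy
\begin{equation}\label{lip}
|g(z)-g(z')|\le L(1+|z|+|z'|)^{p-1}|z-z'|
\end{equation}
with $L=L(d,m,p,c_1,c_2)$; see \cite{Dac}. By Theorem \ref{compact} for a constant sequence,
every $\mm(f,Q)$ equals $\mm(\varphi,Q)$ for some $\varphi:Q\to\Iq$. Using the same competitor
for $z$ and $z'$, and H\"older's inequality, we see that $\mm(f,Q)$ satisfies \eqref{lip} with
a larger $L$ of the same kind. By Jensen's inequality it belongs to $\I$. So all the
functions $\mm(f,Q)$ lie in a compact convex set $\mathcal K\subset\I$, on which pointwise
convergence and $D$-convergence agree.

The next lemma uses the Lipschitz truncation of Acerbi and Fusco, with the level
chosen as in \cite{DMS}.

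\begin{lem}\label{trunc}
For all $M,\eta>0$ there is $R\ge M$ with the following property. If $f$ is an integrand on
a cube $Q$ and $|z|\le M$, then some $\phi\in W^{1,\infty}_0(Q,\R^m)$ satisfies
\[
|z+\g\phi|\le R,\qquad\fint_Qf(x,z+\g\phi)\,dx\le\mm(f,Q)(z)+\eta.
\]
\end{lem}
\begin{proof}
We may assume $\eta\le1$. Let $\psi$ be a competitor within $\eta/2$ of the infimum,
extended by zero, and let $G$ be the maximal function of $|\g\psi|$. By coerciveness and the
maximal inequality,
\[
\sum_{j\ge1}2^{jp}|\{G>2^j\}|\le C\int_{\R^d}G^p\,dx\le C_M|Q|.
\]
Given $J\in\N$, there is therefore $j\le J$ with $2^{jp}|\{G>2^j\}|\le C_M|Q|/J$. The truncation
theorem \cite{AF}, \cite[Section 2]{DMS} provides $\phi\in W^{1,\infty}_0(Q,\R^m)$ with
$|\g\phi|\le C(d,m)2^j$ and $\phi=\psi$ a.e.\ on $\{G\le2^j\}$. Replacing $\psi$ by $\phi$ increases
the integral by at most
\[
c_2\bigl(1+(M+C2^j)^p\bigr)|\{G>2^j\}|\le C_M'|Q|/J.
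\]
We take $J\ge2C_M'/\eta$ and $R=M+C2^J$.
\end{proof}

The two lemmas below are variants of known facts; compare \cite{BDL} and \cite{DMM}
respectively.

\begin{lem}\label{stab}
There is a continuous, concave, nondecreasing function $\omega$ on $[0,+\infty)$, with
$\omega(0)=0$, such that for all integrands $f,g$ on any cube $Q$
\[
D\bigl(\mm(f,Q),\mm(g,Q)\bigr)\le\omega\Bigl(\fint_QD(f,g)\,dx\Bigr).
\]
\end{lem}
\begin{proof}
Given $\eta>0$, choose $j$ with $2^{-j}\le\eta$. Lemma \ref{trunc} with $M=j$ yields
\begin{equation}\label{linear}
\|\mm(f,Q)-\mm(g,Q)\|_j\le\eta+\fint_Q\|f-g\|_R\,dx\le\eta+C_\eta\fint_QD(f,g)\,dx .
\end{equation}
Put $\omega(t):=\inf_{\eta>0}(2\eta+C_\eta t)$.
\end{proof}

For integrands $f_h:U\to\I$ and $\bar f:U\to\Iq$ we write $f_h\Rightarrow\bar f$ if
$\mm(f_h,Q)\to\mm(\bar f,Q)$ for all cubes $Q\subseteq U$.

\begin{lem}\label{crit}
Let $U$ be a bounded open set.
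\begin{itemize}
\item[(i)] For any integrand $f$ on $U$ we have $\lim_{t\to0}\mm(f,x+Q_t)=\RR f(x)$ for a.e.\ $x$.
\item[(ii)] $f_h\Rightarrow\bar f$ if and only if
\begin{equation}\label{blow}
\lim_{t\to0}\limsup_{h\to\infty}D\bigl(\mm(f_h,x+Q_t),\bar f(x)\bigr)=0\quad\text{for a.e. }x\in U.
\end{equation}
In this case $\int_Uf_h(x,\g u)\,dx$ $\Gamma$-converges to $\int_U\bar f(x,\g u)\,dx$.
\end{itemize}
In particular, the constant sequence $f$ satisfies $f\Rightarrow\RR f$.
\end{lem}
\begin{proof}
Lebesgue's theorem, applied to $D(f(\cdot),g)$ for $g$ in a countable dense subset of $\I$,
shows that $\fint_{x+Q_t}D(f(x'),f(x))\,dx'\to0$ for a.e.\ $x$. Hence (i) follows from
Lemma \ref{stab}. By (i), $f_h\Rightarrow\bar f$ implies \eqref{blow}. Conversely, assume \eqref{blow},
and let $\varphi$ be given by Theorem \ref{compact} for an arbitrary subsequence. By (i),
$\varphi=\bar f$ a.e. Therefore both conclusions of that theorem hold for the whole sequence.
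\end{proof}

\section{Coherent scales}

\noindent
The physical frequency of the wave $e^{2\pi ik\cdot A_\e x}$ is $A_\e^Tk$. We classify families
of matrices by the behavior of these vectors.

\begin{defi}
The family $A_\e$ is \emph{weakly coherent} if $[1:A_\e^Tk]$ converges in $\R\mathrm P^d$ for every
$k\in\Z^N$. It is \emph{coherent} if it satisfies Assumption \ref{a2}.
\end{defi}

Coherence implies weak coherence (take $l=0$). By compactness and a diagonal argument,
every sequence has a coherent subsequence. An $N'\times d$ matrix $B$ is called
\emph{irrational} if $B^Tk\ne0$ for all $k\in\Z^{N'}\setminus\{0\}$. By Kronecker's theorem, $B\R^d$
is then dense in $\T^{N'}$. The identity matrix is an example. The following normal form is
related to the reduction of scales in \cite{NZ1,NZ2}.

\begin{prop}\label{normal}
The family $A_\e$ is coherent if and only if there are $P\in GL_N(\Z)$ and a splitting
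$N=N_0+\dots+N_r$, with $r,N_0\ge0$ and $N_1,\ldots,N_r\ge1$, such that for small $\e$
\begin{equation}\label{form}
PA_\e x=\bigl(B_{0,\e}x,\ \lambda_{1,\e}B_{1,\e}x,\ \ldots,\ \lambda_{r,\e}B_{r,\e}x\bigr),
\end{equation}
where the $N_j\times d$ matrices $B_{j,\e}$ and the real numbers $\lambda_{j,\e}$ satisfy
\begin{equation}\label{limits}
B_{j,\e}\to B_j,\qquad B_1,\ldots,B_r\text{ are irrational},\qquad
|\lambda_{1,\e}|\to\infty,\qquad\lambda_{j,\e}/\lambda_{j+1,\e}\to0 .
\end{equation}
\end{prop}
\begin{proof}
Let $A_\e$ be coherent and put $w_\e(k):=1+|A_\e^Tk|$. Every ratio $w_\e(l)/w_\e(k)$ has a limit
in $[0,+\infty]$. Hence the subgroups
\[
\Lambda(k):=\{l\in\Z^N:\ w_\e(l)=O(w_\e(k))\}
\]
are totally ordered by inclusion. The quotients $\Z^N/\Lambda(k)$ are torsion free, so distinct
subgroups in this chain have distinct ranks. The chain is thus finite:
\[
\Lambda(0)=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_r=\Z^N .
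\]
Its successive quotients are free. So there is a basis of $\Z^N$ whose first $N_0+\dots+N_j$
elements form a basis of $\Lambda_j$, for each $j$. We take these vectors as the rows of $P$.

For $l\in\Lambda_0$ the vector $A_\e^Tl$ is bounded, hence convergent. For $j\ge1$ pick $k$ with
$\Lambda(k)=\Lambda_j$. Then $[1:A_\e^Tk]\to[0:\nu]$ with $|\nu|=1$, and we set
$\lambda_{j,\e}:=\nu\cdot A_\e^Tk$, so that $|\lambda_{j,\e}|/w_\e(k)\to1$. If $l\in\Lambda_j$, the vector
$(1,A_\e^Tk,A_\e^Tl)/\lambda_{j,\e}$ is bounded, its middle block tends to $\nu$, and its projective
class converges. Therefore $A_\e^Tl/\lambda_{j,\e}$ converges. The limit is zero exactly when
$w_\e(l)=o(w_\e(k))$, that is, when $l\in\Lambda_{j-1}$. This proves \eqref{form} and \eqref{limits}.

For the converse we may take $P=I$. If the last nonzero block of $k=(k_0,\ldots,k_r)$ is $k_j$
with $j\ge1$, then
\begin{equation}\label{leading}
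A_\e^Tk/\lambda_{j,\e}\to B_j^Tk_j\ne0 .
\end{equation}
For the remaining $k$ the vector $A_\e^Tk$ converges. Coherence follows.
\end{proof}

\begin{ex}\label{exscalar}
In the case \eqref{scalar}, let $\sigma_\e:=(1/\rho_1,\ldots,1/\rho_n)$. The components of $A_\e^Tk$
are arbitrary numbers of the form $a\cdot\sigma_\e$ with $a\in\Z^n$. Coherence amounts to
\begin{equation}\label{cohscalar}
[\,1:a\cdot\sigma_\e:b\cdot\sigma_\e\,]\ \text{ converges in }\R\mathrm P^2\text{ for all }a,b\in\Z^n .
\end{equation}
Indeed, under \eqref{cohscalar} any finite list $1,a^1\cdot\sigma_\e,\ldots,a^q\cdot\sigma_\e$ converges
after division by an entry of maximal order of growth. If $d\ge2$, weak coherence already
implies \eqref{cohscalar}. Separated scales are in the form \eqref{form} with $P=I$, $N_0=0$,
$r=n$ and $B_j=I$. Condition \eqref{cohscalar} also holds whenever the $\rho_j$ lie in a common
Hardy field, for instance when they are built from $\e$ by arithmetic operations,
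exponentials and logarithms.
\end{ex}

\begin{ex}
Let $n=2$ and $\rho_2/\rho_1\to\gamma\in[0,+\infty)$. If $\gamma$ is irrational, there is a single
quasiperiodic level, with $B_1x=(\gamma x,x)$. If $\gamma=a/b$ in lowest terms, choose integers
with $aa'+bb'=1$ and use the variables $by^1-ay^2$ and $a'y^1+b'y^2$. The first has frequency
$\kappa_\e=b/\rho_1-a/\rho_2=o(1/\rho_2)$, and the second has frequency asymptotic to $1/(b\rho_2)$.
If $|\kappa_\e|\to\infty$, there are two periodic levels. If $\kappa_\e$ converges, the first variable is
macroscopic. In all other cases the family is not coherent.
\end{ex}

Now let $A_\e$ be weakly coherent, and let $\Lambda_0$ be the group of those $k$ for which $A_\e^Tk$
converges. For $k\notin\Lambda_0$ we have $[1:A_\e^Tk]\to[0:\nu_k]$, with a unit vector $\nu_k$
determined up to sign. Since $\Z^N/\Lambda_0$ is torsion free, we can choose integer
coordinates $y=(y_0,y')$ in which $\Lambda_0=\Z^{N_0}\times\{0\}$. The first block of $A_\e$ then
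converges to a matrix $B_0$. We define $\mu_x:=\delta_{B_0x}\otimes dy'$ on $\T^N$, and two measures
on $\overline\Om\times\T^N$:
\[
\int\psi\,d\mu_\e:=\int_\Om\psi(x,A_\e x)\,dx,\qquad
\int\psi\,d\mu:=\int_\Om\int_{\T^N}\psi(x,y)\,d\mu_x(y)\,dx .
\]

\begin{lem}[compare \cite{Tas}]\label{weyl}
The measures $\mu_\e$ converge weakly* to $\mu$.
\end{lem}
\begin{proof}
It suffices to test with $\varphi(x)e^{2\pi ik\cdot y}$, where $\varphi\in C(\overline\Om)$. For $k\in\Lambda_0$ use
dominated convergence, and for $k\notin\Lambda_0$ the Riemann--Lebesgue lemma.
\end{proof}

\section{Regular integrands}

\noindent
In this section $A_\e$ is weakly coherent.

\begin{defi}\label{regular}
An integrand $f$ on $\Om\times\T^N$ is \emph{regular} if for each $\delta>0$ there is a continuous
$g:\overline\Om\times\T^N\to\I$ with
\[
\limsup_{\e\to0^+}\int D(f,g)\,d\mu_\e\le\delta,\qquad\int D(f,g)\,d\mu\le\delta .
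\]
\end{defi}

This is a form of strong multiscale convergence, in the spirit of the condition imposed on
linear coefficients in \cite{All}. We give three sources of regular integrands.

\begin{prop}\label{adm}
Let $A_\e x=(A^1_\e x,\ldots,A^n_\e x)$, with invertible $d\times d$ blocks satisfying
$(A^j_\e)^{-1}\to0$. Suppose that for each $\delta>0$ there are compact sets $X\subset\Om$ and
$Y\subset\T^d$, whose complements have measure at most $\delta$, such that the restriction
$f:X\times Y^n\to\I$ is continuous at $\mu$-almost every point. Then $f$ is regular.
\end{prop}
\begin{proof}
For small $\e$, the cells $(A^j_\e)^{-1}(k+[0,1)^d)$, $k\in\Z^d$, which meet $\Om$ lie in a fixed ball.
Hence $|\{x\in\Om:A^j_\e x\notin Y\}|\le C\delta$. So the complement of $S:=X\times Y^n$ has
$\mu_\e$-measure at most $C\delta$. Choose a continuous $g$ with $\int D(f,g)\,d\mu\le\delta$. Let $\psi$
be the upper semicontinuous envelope of $D(f,g)|_S$, extended by zero. It is upper
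semicontinuous, and equals $D(f,g)$ $\mu$-a.e.\ on $S$. By Lemma \ref{weyl},
\[
\limsup_{\e\to0^+}\int D(f,g)\,d\mu_\e\le C\delta+\int\psi\,d\mu\le(C+1)\delta.\qedhere
\]
\end{proof}

\begin{rem}
All the admissible integrands of \cite{Bar} with $p$-growth and $p$-coerciveness are covered.
They need not be Borel, but they become integrands in our sense when redefined as $c_1|z|^p$
outside the union of the sets $S$ corresponding to $\delta=1,\frac12,\frac13,\ldots$ The set on which
they are modified is null for every $\mu_\e$. It is null for $\mu$ as well, because the bound
$C\delta$ on the open complement of $S$ passes to the limit. The proposition also allows a
different rotation of each lattice, and arbitrary discontinuities on a closed $\mu$-null set.
\end{rem}

\begin{prop}\label{two}
Let $E\subset\Om\times\T^N$ be a Borel set such that
\begin{equation}\label{RL}
\chi_E\,\mu_\e\to\chi_E\,\mu\quad\text{weakly*}.
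\end{equation}
If $f_1,f_2:\overline\Om\times\T^N\to\I$ are continuous, then $f=\chi_Ef_1+(1-\chi_E)f_2$ is regular.
\end{prop}
\begin{proof}
Let $\varphi:\overline\Om\times\T^N\to[0,1]$ be continuous and $g:=\varphi f_1+(1-\varphi)f_2$. Then
$D(f,g)\le2^{-j}+c_2(1+j^p)|\chi_E-\varphi|$ for all $j$. Since
$|\chi_E-\varphi|=\varphi+(1-2\varphi)\chi_E$, we have
$\int|\chi_E-\varphi|\,d\mu_\e\to\int|\chi_E-\varphi|\,d\mu$. Choose first $j$ large, and then $\varphi$
close to $\chi_E$ in $L^1(\mu)$.
\end{proof}

For $\tau\in\T^N$ we write $f^\tau(x,y):=f(x,y+\tau)$.

\begin{prop}\label{shift}
Let $f$ be any integrand on $\Om\times\T^N$. Every sequence $\e_h\to0^+$ has a subsequence along
which $f^\tau$ is regular for almost every $\tau$.
\end{prop}
\begin{proof}
For a bounded Borel function $\psi$, Fubini's theorem shows that $\tau\mapsto\int\psi^\tau d\mu_\e$
and $\tau\mapsto\int\psi^\tau d\mu$ have norm at most $\|\psi\|_{L^1(\Om\times\T^N)}$ in $L^1(\T^N)$. By
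Lemma \ref{weyl} and the density of continuous functions, the first converges to the second
in $L^1(\T^N)$. Choose continuous integrands $g_i$ such that $\psi_i:=D(f,g_i)$ satisfy
$\sum_i\|\psi_i\|_{L^1}<\infty$. For a.e.\ $\tau$ we have $\int\psi_i^\tau d\mu\to0$ as $i\to\infty$. Along a
diagonal subsequence we also have $\int\psi_i^\tau d\mu_{\e_h}\to\int\psi_i^\tau d\mu$ for all $i$ and
a.e.\ $\tau$. For such $\tau$ the integrands $g_i^\tau$ are the required approximations.
\end{proof}

\section{Gamma-convergence}

\noindent
Let $B$ be an irrational $N'\times d$ matrix and $g$ an integrand on $\T^{N'}$. We set
\begin{equation}\label{HB}
\HH_Bg(z):=\lim_{T\to\infty}\int_{\T^{N'}}\ \inf_{\phi\in W^{1,p}_0(Q_T,\R^m)}
\ \fint_{Q_T}g\bigl(y+Bs,z+\g\phi(s)\bigr)\,ds\,dy .
\end{equation}
The limit exists by Lemma \ref{one} below. For $B=I$ this is the periodic formula of Braides
and M\"uller \cite{Br,Mu}. Given the matrices of Proposition \ref{normal} and an integrand
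$g=g(y_1,\ldots,y_r)$ on $\T^{N_1}\times\dots\times\T^{N_r}$, we put
\[
\HH g:=\HH_{B_1}\cdots\HH_{B_r}\RR g .
\]
Here $\HH_{B_j}$ acts on $y_j$, while $y_1,\ldots,y_{j-1}$ are parameters.

\begin{teo}\label{main}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3} hold, and let $P,B_0,\ldots,B_r$ be as in
Proposition \ref{normal}. Then $F_\e$ $\Gamma$-converges in $L^p(\Om,\R^m)$ to
\[
F_{hom}(u)=\begin{cases}\displaystyle\int_\Om f_{hom}\bigl(x,\g u(x)\bigr)\,dx&\text{if }u\in W^{1,p}(\Om,\R^m),\\[6pt]
+\infty&\text{otherwise,}\end{cases}
\]
where
\begin{equation}\label{fhom}
f_{hom}(x,\cdot):=\HH\bigl[(y_1,\ldots,y_r)\mapsto f\bigl(x,P^{-1}(B_0x,y_1,\ldots,y_r),\cdot\bigr)\bigr].
\end{equation}
Moreover $f(x,A_{\e_h}x)\Rightarrow f_{hom}$ for every sequence $\e_h\to0^+$.
\end{teo}

\begin{rem}
If $r\ge1$ the operator $\RR$ can be omitted, since $\mm(f,Q)=\mm(\RR f,Q)$ by Lemma \ref{crit}.
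For separated scales, \eqref{fhom} is the $n$-fold iterate of the periodic formula. If $B_0\ne0$,
the limit may depend on $x$ even when $f$ does not.
\end{rem}

The proof rests on three lemmas. The first concerns a single level, and is essentially a
case of almost periodic homogenization \cite[Chapter 15]{BD}.

\begin{lem}\label{one}
The limit \eqref{HB} exists, belongs to $\Iq$, and depends in a Borel way on any parameter
on which $g$ does. Moreover
\begin{equation}\label{Hstab}
D(\HH_Bg,\HH_Bg')\le\omega\Bigl(\int_{\T^{N'}}D(g,g')\,dy\Bigr).
\end{equation}
If $g$ is continuous, then $\mm(g(y+B\,\cdot),Q_T)\to\HH_Bg$ as $T\to\infty$, uniformly in $y$.
\end{lem}
\begin{proof}
Fix $z$ and let $m_T(y):=\mm(g(y+B\,\cdot),Q_T)(z)$. The infimum can be restricted to a
countable dense set of competitors, so $m_T$ is Borel, jointly with the parameters. Let
$a_T:=\int m_T\,dy$. By \eqref{subadd} and the translation invariance of $dy$, we have
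$a_S\le a_T+CT/S$ for $S\ge T$. Hence $a_T\to\inf_Ta_T$, and $\HH_Bg\in\mathcal K$. To obtain
\eqref{Hstab}, integrate \eqref{linear} in $y$, let $T\to\infty$, and recall the definition of $\omega$.

Let $g$ be continuous and $\eta>0$. By Lemma \ref{stab} there is $\delta>0$ such that
$|m_T(y)-m_T(y')|\le\eta$ for all $T$ whenever $\dist(y,y')<\delta$. Choose $S$ such that $BQ_S$
meets every open ball of radius $\delta$ in $\T^{N'}$. Given any $y,y'$, there is $s\in Q_S$ with
$\dist(y+Bs,y')<\delta$. Since $s+Q_T\subset Q_{T+S}$, inequality \eqref{subadd} gives
\[
m_{T+S}(y)\le m_T(y+Bs)+CS/T\le m_T(y')+\eta+CS/T .
\]
Integrating in $y'$, or in $y$, we find
\[
\sup m_{T+S}\le a_T+\eta+CS/T,\qquad\inf m_T\ge a_{T+S}-\eta-CS/T .
\]
This proves the uniform convergence for fixed $z$, and hence in $\mathcal K$.

By \eqref{scaling}, the integrands $f_h(x):=g(hBx)$ now satisfy $\mm(f_h,Q)\to\HH_Bg$ for every
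cube $Q$. By Theorem \ref{compact} and Lemma \ref{crit}(i), $\HH_Bg$ is quasiconvex. For Borel $g$
the same follows from \eqref{Hstab} by density.
\end{proof}

The second lemma carries information from microscopic to macroscopic cubes. It uses the
fact that, in any long range of lengths, there is one at which a given Lipschitz map is
nearly affine on most cubes. This principle of quantitative differentiation goes back to
Dorronsoro \cite{Dor}; the version we need follows from Plancherel's theorem.

\begin{lem}\label{key}
Let $f_h$ be integrands on $\R^d$, let $\bar f\in\Iq$, and let $\ell_h\to0^+$. If
\begin{equation}\label{local}
\lim_{T\to\infty}\ \limsup_{h\to\infty}\ \sup_{x\in\R^d}D\bigl(\mm(f_h,x+Q_{T\ell_h}),\bar f\bigr)=0,
\end{equation}
then $\mm(f_h,Q)\to\bar f$ for every cube $Q$.
\end{lem}
\begin{proof}
Fix $Q$ and $z$. Filling $Q$ with cubes of side $T\ell_h$ and using \eqref{subadd}, we obtain
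$\limsup_h\mm(f_h,Q)(z)\le\bar f(z)$.

For the opposite inequality fix $\eta>0$, and let $R\ge|z|$ be given by Lemma \ref{trunc}.
By \eqref{local} there is $T$ such that, for each $J\in\N$ and all sufficiently large $h$,
\begin{equation}\label{range}
\sup_x\|\mm(f_h,x+Q_{t_j})-\bar f\|_R\le\eta\qquad\text{for }t_j:=2^jT\ell_h,\quad j=1,\ldots,J .
\end{equation}
Fix $J$, such an $h$ with $t_J\le1$, and $\delta\in(0,1)$. Below, $C$ may depend on $Q$ and $R$,
but not on $J,h,\delta$. Let $\phi$ be the competitor of Lemma \ref{trunc} for $f_h$, extended by
zero, and let $u(x):=zx+\phi(x)$. Then $|\g u|\le R$ on $\R^d$.

\emph{Choice of a length.} Let $\varrho\in C_c^\infty(Q_1)$ be even and nonnegative, with integral
one, and let $\varrho_t:=t^{-d}\varrho(\cdot/t)$. Then
\[
|\xi|^{-2}|1-\hat\varrho(\xi)|^2+|\xi|^2|\hat\varrho(\xi)|^2\le C\min\{|\xi|^2,|\xi|^{-2}\}.
\]
The sum of the right-hand side over the dyadic multiples of $\xi$ is bounded uniformly in
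$\xi$. By Plancherel's theorem,
\[
\sum_{j=1}^J\int_{\R^d}\Bigl(t_j^{-2}|\phi-\phi*\varrho_{t_j}|^2+t_j^2|\g^2(\phi*\varrho_{t_j})|^2\Bigr)dx
\le C\int_{\R^d}|\g\phi|^2dx\le C .
\]
Choose $t=t_j$ for which the summand is at most $C/J$, and put
$v:=u*\varrho_t=zx+\phi*\varrho_t$. Let $Q^i$ be the cubes of a grid of side $t$ that lie in $Q$. Let
$a_i$ be the affine map with gradient $z_i:=\fint_{Q^i}\g v$ and with the same mean as $v$ on $Q^i$.
Then $|z_i|\le R$, and $|u-a_i|\le Ct$ on $Q^i$. Poincar\'e's inequality, applied to $\g v$ and then
to $v-a_i$, gives
\[
\sum_i\int_{Q^i}\bigl(|\g v-z_i|^2+t^{-2}|u-a_i|^2\bigr)\,dx\le C/J .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{flat}
\sum_i\int_{Q^i}\bigl(|\g v-z_i|+t^{-1}|u-a_i|\bigr)\,dx\le CJ^{-1/2}.
\end{equation}

\emph{Estimate on the small cubes.} Take $\zeta_i\in C_c^\infty(Q^i,[0,1])$ with
$|\g\zeta_i|\le C/(\delta t)$ and $|Q^i\cap\{\zeta_i\ne1\}|\le\delta|Q^i|$. Put $w_i:=\zeta_i(u-a_i)$. The matrix
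\[
z_i+\g w_i=\zeta_i\g u+(1-\zeta_i)z_i+(u-a_i)\otimes\g\zeta_i
\]
equals $\g u$ where $\zeta_i=1$. Elsewhere the $p$-th power of its norm is at most
$C+C\delta^{-p}t^{-1}|u-a_i|$, because $|u-a_i|\le Ct$. Using $w_i$ as a competitor in \eqref{range},
\[
|Q^i|\bigl(\bar f(z_i)-\eta\bigr)\le\int_{Q^i}f_h(x,\g u)\,dx+C\delta|Q^i|
+C\delta^{-p}\int_{Q^i}t^{-1}|u-a_i|\,dx .
\]
We sum over $i$ and use \eqref{flat}, the positivity of $f_h$ and the choice of $\phi$:
\begin{equation}\label{small}
\sum_i|Q^i|\bar f(z_i)\le|Q|\bigl(\mm(f_h,Q)(z)+2\eta\bigr)+C\delta+C\delta^{-p}J^{-1/2}.
\end{equation}

\emph{Estimate on the large cube.} The map $v$ equals $zx$ outside the cube $Q^+:=Q+Q_t$, and
$|Q^+\setminus\bigcup_iQ^i|\le Ct$. By the quasiconvexity of $\bar f$, \eqref{lip} and \eqref{flat},
\[
|Q|\bar f(z)\le\int_{Q^+}\bar f(\g v)\,dx\le\sum_i|Q^i|\bar f(z_i)+CJ^{-1/2}+Ct .
\]
Combine this with \eqref{small} and recall that $t\le2^JT\ell_h$. Letting $h\to\infty$, $J\to\infty$,
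$\delta\to0$ and $\eta\to0$, in this order, we get $\bar f(z)\le\liminf_h\mm(f_h,Q)(z)$.
\end{proof}

\begin{lem}\label{cont}
Let $A_hx=(\lambda_{1,h}B_{1,h}x,\ldots,\lambda_{r,h}B_{r,h}x)$ satisfy \eqref{limits}, and put
$N':=N_1+\dots+N_r$. Let $U$ be bounded and open, $g:\overline U\times\T^{N'}\to\I$ continuous, and
$\tau_h\in\T^{N'}$ arbitrary. Then
\[
g_h(x):=g(x,\tau_h+A_hx)\ \Rightarrow\ \HH[g(x,\cdot)]\quad\text{in }U.
\]
\end{lem}
\begin{proof}
We use induction on $r$. The case $r=0$ is the last assertion of Lemma \ref{crit}. Let $r\ge1$,
and suppose first that $g$ does not depend on $x$. The integrand
\[
\tilde g(y_1):=\HH_{B_2}\cdots\HH_{B_r}\RR g(y_1,\cdot)
\]
is continuous by Lemma \ref{stab} and \eqref{Hstab}. Put $\ell_h:=1/|\lambda_{1,h}|$, and fix $T>0$ and
arbitrary points $x_h\in\R^d$. By \eqref{scaling}, $\mm(g_h,x_h+Q_{T\ell_h})=\mm(g_h',Q_T)$, where
\[
g_h'(s):=g\bigl(y_{1,h}+B_{1,h}s,\ \tau_h'+A_h's\bigr),\qquad(y_{1,h},\tau_h'):=\tau_h+A_hx_h,
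\]
and $A_h'$ has the $r-1$ blocks $(\lambda_{j,h}/\lambda_{1,h})B_{j,h}$, $j\ge2$. Any subsequence has a
further subsequence along which $y_{1,h}$ tends to some $y_1$. By Lemma \ref{stab} and the uniform
continuity of $g$, we may then replace $y_{1,h}+B_{1,h}s$ by $y_1+B_1s$ with a vanishing error.
The induction hypothesis on $Q_T$ gives
\[
\mm(g_h',Q_T)\to\mm\bigl(\tilde g(y_1+B_1\,\cdot),Q_T\bigr).
\]
Since the points $x_h$ and the first subsequence were arbitrary,
\[
\limsup_{h\to\infty}\sup_xD\bigl(\mm(g_h,x+Q_{T\ell_h}),\HH g\bigr)
\le\sup_{y_1}D\bigl(\mm(\tilde g(y_1+B_1\,\cdot),Q_T),\HH_{B_1}\tilde g\bigr).
\]
By Lemma \ref{one}, the right-hand side vanishes as $T\to\infty$, and $\HH g\in\Iq$. So
Lemma \ref{key} yields $\mm(g_h,Q)\to\HH g$ for every cube $Q$.

If $g$ depends on $x$, we compare it with $g(x_0,\cdot)$. By Lemma \ref{stab} and the case just
treated,
\[
\limsup_{h\to\infty}D\bigl(\mm(g_h,x_0+Q_t),\HH[g(x_0,\cdot)]\bigr)
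\le\omega\Bigl(\sup_{x\in x_0+Q_t}\sup_yD\bigl(g(x,y),g(x_0,y)\bigr)\Bigr).
\]
This tends to zero with $t$, and Lemma \ref{crit}(ii) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f(x,y)$ by $f(x,P^{-1}y)$, we may assume $P=I$. Fix $\e_h\to0^+$, a cube $Q\subseteq\Om$
and $\delta>0$, and take $g$ as in Definition \ref{regular}. Write $f_h(x):=f(x,A_{\e_h}x)$ and
$g_h(x):=g(x,A_{\e_h}x)$. By Lemma \ref{stab} we may replace $B_{0,\e_h}$ by $B_0$ in $g_h$, and then
Lemma \ref{cont} gives $g_h\Rightarrow g_{hom}$.

Let $\omega_j$ be the $j$-fold composition of $\omega$, which is again concave. By Lemma \ref{stab}
(for $\RR$), \eqref{Hstab} and Jensen's inequality,
\[
D\bigl(f_{hom}(x),g_{hom}(x)\bigr)\le\omega_{r+1}\Bigl(\int D\bigl(f(x,y),g(x,y)\bigr)\,d\mu_x(y)\Bigr).
\]
Hence $\fint_QD(f_{hom},g_{hom})\,dx\le\omega_{r+1}(\delta/|Q|)$. We apply Lemma \ref{stab} to the pairs
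$f_h,g_h$ and $f_{hom},g_{hom}$, and obtain
\[
\limsup_{h\to\infty}D\bigl(\mm(f_h,Q),\mm(f_{hom},Q)\bigr)\le\omega(\delta/|Q|)+\omega_{r+2}(\delta/|Q|).
\]
As $\delta$ is arbitrary, $f_h\Rightarrow f_{hom}$. The $\Gamma$-convergence follows from
Lemma \ref{crit}(ii).
\end{proof}

\begin{cor}\label{rough}
Let $A_\e$ be coherent.
\begin{itemize}
\item[(i)] Let $E\subset\Om\times\T^N$ be Borel. Then $F_\e$ $\Gamma$-converges to $F_{hom}$ for all mixtures
$f=\chi_Ef_1+(1-\chi_E)f_2$, with $f_1,f_2$ continuous on $\overline\Om\times\T^N\times\M$ and satisfying
Assumption \ref{a1} for some $c_1,c_2$, if and only if \eqref{RL} holds.
\item[(ii)] Let $f$ satisfy Assumption \ref{a1} only. Every sequence $\e_h\to0^+$ has a subsequence
along which, for a.e.\ $\tau\in\T^N$, the functionals $\int_\Om f(x,\tau+A_{\e_h}x,\g u)\,dx$
$\Gamma$-converge to $\int_\Om(f^\tau)_{hom}(x,\g u)\,dx$. If $N_0=0$, in particular for separated
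scales, then $(f^\tau)_{hom}=f_{hom}$.
\end{itemize}
\end{cor}
\begin{proof}
In (i), sufficiency follows from Proposition \ref{two}. For necessity take
$f_1=|z|^p+\varphi(x,y)$ and $f_2=|z|^p$, with $\varphi\ge0$ continuous. Then $F_\e$ and $F_{hom}$ differ
from $\int_\Om|\g u|^pdx$ by the constants $\int_E\varphi\,d\mu_\e$ and $\int_E\varphi\,d\mu$ respectively.
Assertion (ii) follows from Proposition \ref{shift} and the invariance of \eqref{HB} under
translations of $y$.
\end{proof}

So the Borel counterexamples in \cite[Section 5]{Bar} disappear, in probability, after a
random shift. Almost sure convergence of the whole family can fail (Example \ref{kakeya}).

\begin{rem}
Infinitely many scales are considered, for linear equations and under separation, in
\cite{AB,SXZ}. Theorem \ref{main} extends to this setting too. Let $A_\e$ have countably many rows
and satisfy Assumption \ref{a2} for finitely supported $k,l$. Then $\mu_\e$ has a weak* limit $\mu$
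on $\overline\Om\times\T^\N$. Let $f$ be regular. By uniform continuity, the integrand $g_i$ of
Definition \ref{regular} for $\delta=1/i$ can be taken to depend on finitely many coordinates.
Theorem \ref{main} and Lemma \ref{stab} give
\[
D\bigl(\mm((g_i)_{hom},Q),\mm((g_j)_{hom},Q)\bigr)
\le\omega\Bigl(\frac1{|Q|}\int_{Q\times\T^\N}D(g_i,g_j)\,d\mu\Bigr).
\]
Shrinking $Q$ to a point, integrating over $\Om$ and using Jensen's inequality, we see that
$(g_i)_{hom}$ is a Cauchy sequence in measure. If $f_{hom}$ is its limit, Lemma \ref{stab} gives
$f(x,A_{\e_h}x)\Rightarrow f_{hom}$ as before.
\end{rem}

\section{The cell formula in the convex case}

\noindent
Convex energies depend on the directions of the frequencies, but not on their relative
sizes. For a weakly coherent family, let $\V$ be the space of finite sums
\[
V(y)=\operatorname{Re}\sum_{k\notin\Lambda_0}(a_k\otimes\nu_k)\,e^{2\pi ik\cdot y},\qquad a_k\in\CC^m .
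\]

\begin{teo}\label{convex}
Let $A_\e$ be weakly coherent, and let $f$ satisfy Assumptions \ref{a1} and \ref{a3}. Suppose
that $\RR f$ is convex in $z$, as happens if $f$ is convex or $\min\{d,m\}=1$. Then $F_\e$
$\Gamma$-converges to the integral functional with density
\begin{equation}\label{cell}
f_{hom}(x,z)=\inf_{V\in\V}\int_{\T^N}\RR f\bigl(x,y,z+V(y)\bigr)\,d\mu_x(y).
\end{equation}
\end{teo}

For separated scales $\mu_x$ is the Lebesgue measure and, by \eqref{leading}, $\V$ consists of the
fields $\sum_j\g_{y^j}\phi_j(y^1,\ldots,y^j)$ with $\phi_j$ trigonometric polynomials. By density,
\eqref{cell} is then the formula of \cite{Bar}. The lower bound below uses Young measures, as
is done there.

\begin{proof}
The right-hand side of \eqref{cell} does not change along subsequences. We may therefore
consider a coherent sequence in the form \eqref{form}, with $P=I$, and prove that \eqref{cell}
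agrees with \eqref{fhom}. The variable $y_0$ is constant on the support of $\mu_x$, and $\pm\nu_k$
does not depend on $k_0$. So it suffices to prove, for $N_0=0$ and a convex integrand $g$ on
$\T^N$, that
\[
\HH g(z)=\mathcal Cg(z):=\inf_{V\in\V}\int_{\T^N}g\bigl(y,z+V(y)\bigr)\,dy .
\]

Suppose first that $g$ is continuous. By \eqref{leading}, any $V\in\V$ can be written as
$\operatorname{Re}\sum_k(a_k\otimes B_j^Tk_j)e^{2\pi ik\cdot y}$, where $j=j(k)$ is the index of the last
nonzero block of $k$. Put
\[
\phi_h(x):=\operatorname{Re}\sum_k\frac{a_k}{2\pi i\lambda_{j(k),h}}\,e^{2\pi ik\cdot A_hx}.
\]
Then $\phi_h\to0$ and $\g\phi_h-V(A_hx)\to0$ uniformly. The $\Gamma$-liminf inequality on $Q_1$ and
Lemma \ref{weyl} give $\HH g(z)\le\int g(y,z+V)\,dy$. Hence $\HH g\le\mathcal Cg$.

Conversely, fix $\eta>0$ and let $\phi_h$ be the competitors of Lemma \ref{trunc} for $g(A_hx)$ on
$Q_1$. The images of the Lebesgue measure under $x\mapsto(A_hx,\g\phi_h(x))$ are supported in a fixed
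compact set. Along a subsequence they converge to a measure whose first marginal is $dy$.
Write it as $dy\otimes\pi_y$, and let $V(y)$ be the barycenter of $\pi_y$. Then $V$ is bounded and, by
Jensen's inequality and Lemma \ref{cont},
\[
\int_{\T^N}g(y,z+V)\,dy\le\HH g(z)+\eta .
\]
The Fourier coefficients of $V$ are
$\hat V(k)=\lim_h\int_{Q_1}\g\phi_h\,e^{-2\pi ik\cdot A_hx}dx$. Integration by parts shows that each
of these integrals lies in $\CC^m\otimes A_h^Tk$. So $\hat V(0)=0$, and $\hat V(k)\in\CC^m\otimes\nu_k$ for
$k\ne0$. The Fej\'er means of $V$ thus belong to $\V$. They are uniformly bounded and converge
to $V$ in $L^1$, whence $\mathcal Cg(z)\le\HH g(z)+\eta$.

If $g$ is only Borel, let $g_t$ be its mollification in $y$. This is a continuous convex
integrand, and $\int D(g_t,g)\,dy\to0$ by \eqref{lip}. Hence $\HH g_t\to\HH g$ by \eqref{Hstab}. Since
the elements of $\V$ are bounded, $\limsup_{t\to0}\mathcal Cg_t\le\mathcal Cg$. Since $\V$ is translation
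invariant, $\mathcal Cg_t\ge\mathcal Cg$. Thus $\mathcal Cg_t\to\mathcal Cg$, and the identity extends to $g$.
\end{proof}

\section{Optimality of the assumptions}

\noindent
We fix $\Om$, $m$ and $p$. Here a \emph{continuous integrand} is a continuous function on
$\overline\Om\times\T^N\times\M$ satisfying Assumption \ref{a1} for some $c_1,c_2$.

\begin{teo}\label{sharp}
Let $A_\e$ be any family of $N\times d$ matrices.
\begin{itemize}
\item[(i)] $F_\e$ $\Gamma$-converges for every convex continuous integrand if and only if $A_\e$ is
weakly coherent. If $\min\{d,m\}=1$, the word ``convex'' can be omitted.
\item[(ii)] If $d,m\ge2$, then $F_\e$ $\Gamma$-converges for every continuous integrand if and only if
$A_\e$ is coherent.
\item[(iii)] In the case \eqref{scalar} with $d\ge2$, both conditions are equivalent to
\eqref{cohscalar}. The limit is given by the cell formula of \cite{Bar} for every convex continuous
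integrand if and only if the scales are separated.
\end{itemize}
\end{teo}
\begin{proof}
The conditions are sufficient by Theorems \ref{main} and \ref{convex}. For necessity we first
construct a test integrand. Given $k\in\Z^N$ and unit vectors $e\in\R^m$ and $\nu\in\R^d$, put
\[
W(y):=(e\otimes\nu)\cos(2\pi k\cdot y),\qquad f_{k,\nu}(y,z):=1+|z-W(y)|^p .
\]
We claim that, along a weakly coherent sequence with $k\notin\Lambda_0$, the $\Gamma$-limit for
$f_{k,\nu}$ satisfies
\begin{equation}\label{test}
F_{hom}(0)=|\Om|\quad\Longleftrightarrow\quad\nu_k=\pm\nu .
\end{equation}
If $\nu_k=\pm\nu$, take $V=W$ in \eqref{cell}. If $F_{hom}(0)=|\Om|$, then for some $x$ the field $W$ lies in
the closure of $\V$ in $L^p(\mu_x)$. Integration against $e^{-2\pi ik\cdot y}d\mu_x$ maps $\V$ into
$\CC^m\otimes\nu_k$, because $\nu_l=\pm\nu_k$ whenever $l\pm k\in\Lambda_0$. It maps $W$ to $\frac12e\otimes\nu$,
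because $2k\notin\Lambda_0$. This proves the claim.

\smallskip
\emph{Proof of (i).} Fix $k$ and write $\xi_\e:=A_\e^Tk$. Suppose that $\xi_\e$ has a cluster point
$\xi\in\R^d$. For $f=|z|^p+1-\cos2\pi(k\cdot y-\xi\cdot x)$ we have
\[
F_\e(u)=\int_\Om|\g u|^pdx+c(\xi_\e-\xi),\qquad c(\zeta):=\int_\Om(1-\cos2\pi\zeta\cdot x)\,dx .
\]
So $\Gamma$-convergence forces $c(\xi_\e-\xi)\to0$. The function $c$ is continuous, vanishes only at
$0$, and tends to $|\Om|$ at infinity. Hence $\xi_\e\to\xi$. If instead $|\xi_\e|\to\infty$, let $[\nu]$ be a
cluster point of $[\xi_\e]$. By \eqref{test}, applied along weakly coherent subsequences, the
$\Gamma$-convergence for $f_{k,\nu}$ implies that there is no other cluster point.

\smallskip
\emph{Proof of (iii).} The first assertion is in Example \ref{exscalar}. Assume that the formula
of \cite{Bar} holds. Let $k$ have the blocks $e_1$ and $e_2$ in positions $j$ and $j+1$, and zero
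elsewhere, and take $\nu=e_2$. Then $W$ is the $y^{j+1}$-gradient of a periodic function of
$(y^j,y^{j+1})$, so that formula gives $F_{hom}(0)=|\Om|$. By \eqref{test}, the direction of
$A_\e^Tk=e_1/\rho_j+e_2/\rho_{j+1}$ tends to $e_2$. This means that $\rho_{j+1}/\rho_j\to0$.

\smallskip
\emph{Proof of (ii). Step 1: reduction to parallel frequencies.} By (i) the family is weakly
coherent. Fix $k,l$ and put $\xi^1_\e:=A_\e^Tk$ and $\xi^2_\e:=A_\e^Tl$. If a nontrivial integer
combination of $\xi^1_\e$ and $\xi^2_\e$ converges, say with a nonzero coefficient of $\xi^2_\e$, then the
convergence of $[1:\xi^1_\e:\xi^2_\e]$ follows from that of $[1:\xi^1_\e]$. So assume that all these
combinations tend to infinity. By Lemma \ref{weyl}, the maps
\[
\theta_\e(x):=(\xi^1_\e\cdot x,\ \xi^2_\e\cdot x)\in\T^2
\]
become equidistributed on every ball. The cluster points of $[1:\xi^1_\e:\xi^2_\e]$ have the form
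$[0:b_1\nu_k:b_2\nu_l]$ with $b\in\R^2\setminus\{0\}$. If $\nu_k$ and $\nu_l$ are independent, then
$b_1\nu_k+b_2\nu_l$ is parallel to $\nu_{k+l}$, and this determines the cluster point.

Otherwise we choose orthonormal coordinates in $\R^d$, and signs, such that $\nu_k=\nu_l=e_1$. Let
$b$ and $b'$ correspond to two cluster points. We must show that they are parallel. There are
two sequences of values of $\e$, and real numbers with $|\lambda_h|,|\lambda_h'|\to\infty$, such that for $j=1,2$
\[
\xi^j_h/\lambda_h\to b_je_1\ \text{ along the first},\qquad
\xi^j_h/\lambda_h'\to b_j'e_1\ \text{ along the second}.
\]

\emph{Step 2: a nonconvex test integrand.} Identify $\CC$ with $\R^2\times\{0\}\subset\R^m$. For
$\theta\in\T^2$ let
\[
\psi(\theta):=\sin2\pi\theta_1+\sin2\pi\theta_2,\qquad a(\theta):=b\cdot\g\psi(\theta).
\]
Let $K(\theta)\subset\M$ be the circle of matrices with columns
\[
\bigl(-ia(\theta)w,\ w,\ 0,\ldots,0\bigr),\qquad w\in\CC,\quad|w|=e^{\psi(\theta)} .
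\]
Then $f(y,z):=1+\dist\bigl(z,K(k\cdot y,l\cdot y)\bigr)^p$ is a continuous integrand. Along the first
sequence put $E_h(x):=\exp\bigl(\psi(\theta_h(x))+i\lambda_hx_2\bigr)$. The maps $E_h/\lambda_h$ tend to zero
uniformly. Up to a uniformly vanishing error, their gradients have the columns
$(a(\theta_h)E_h,iE_h,0,\ldots,0)$, and this matrix lies in $K(\theta_h)$. So the $\Gamma$-limit at $0$ equals
$|\Om|$. Since the whole family $\Gamma$-converges, along the second sequence there are maps $u_h$ with
\begin{equation}\label{approx}
\int_\Om q_h\,dx\to0,\qquad q_h:=\dist\bigl(\g u_h,K(\theta_h)\bigr)^p .
\end{equation}

\emph{Step 3: blow-up.} Both $a$ and
\[
\gamma(\theta):=b_1'\sin2\pi\theta_1\cos2\pi\theta_2-b_2'\cos2\pi\theta_1\sin2\pi\theta_2
\]
are nonzero trigonometric polynomials. Choose $\theta^0$ with $a(\theta^0)\gamma(\theta^0)\ne0$, and a ball
$\Om'\Subset\Om$. By \eqref{approx} and Fubini's theorem, the functions
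$\bar q_h(x):=\int_{Q_1}q_h(x+s/\lambda_h')\,ds$ tend to zero in $L^1(\Om')$. By equidistribution, for each
$\delta>0$ the measure of $\{x\in\Om':\dist(\theta_h(x),\theta^0)<\delta\}$ has a positive lower limit. Hence
there are $x_h\in\Om'$ with $\theta_h(x_h)\to\theta^0$ and $\bar q_h(x_h)\to0$.

Let $v_h(s)$ be the $\CC$-component of $\lambda_h'u_h(x_h+s/\lambda_h')$, minus its mean on $Q_1$. Put
\[
\alpha(t):=a(\theta^0+tb'),\qquad\beta(t):=\psi(\theta^0+tb').
\]
Since $\theta_h(x_h+s/\lambda_h')\to\theta^0+s_1b'$ uniformly on $Q_1$, we have in $L^p(Q_1)$
\begin{equation}\label{system}
\partial_1v_h+i\alpha(s_1)\partial_2v_h\to0,\qquad\partial_jv_h\to0\quad(j\ge3),\qquad
|\partial_2v_h|\to e^{\beta(s_1)} .
\end{equation}
Along a subsequence, $v_h\to v$ weakly in $W^{1,p}$ and strongly in $L^p$. As $\alpha(0)\ne0$, near the
origin we can replace $s_1$ by the coordinate $\sigma:=\int_0^{s_1}\alpha(t)\,dt$. The first relation in
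\eqref{system} becomes $(\partial_\sigma+i\partial_2)v_h\to0$. So $v$ is a holomorphic function of $\sigma+is_2$,
independent of the other variables. In the new coordinates
\[
\Delta=(\partial_\sigma-i\partial_2)(\partial_\sigma+i\partial_2)+\sum_{j\ge3}\partial_j^2,
\]
and therefore $\Delta(v_h-v)=\operatorname{div}G_h$ with $G_h\to0$ in $L^p$. The interior
Calder\'on--Zygmund estimate bounds $\g(v_h-v)$ locally in $L^p$ by the $L^p$ norms of $G_h$ and
$v_h-v$. Thus $\g v_h\to\g v$ strongly near the origin, and there $|\partial_2v|=e^\beta$.

It follows that $\beta$ is the logarithm of the modulus of a nonvanishing holomorphic function.
It is thus harmonic in $(\sigma,s_2)$, and hence affine in $\sigma$. So $d\beta/d\sigma=\beta'(t)/\alpha(t)$ is constant
for $t$ near $0$. A direct computation then gives
\[
0=(\beta''\alpha-\beta'\alpha')(0)=(2\pi)^3(b_1b_2'-b_2b_1')\,\gamma(\theta^0).
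\]
Therefore $b$ and $b'$ are parallel.
\end{proof}

\begin{ex}
The conditions in (i) and (ii) are different. Let $d,m\ge2$ and
$A_\e x=(x_1/\e,\gamma_\e x_1/\e)$, where $\gamma_\e\in\{\sqrt2,\sqrt3\}$ takes both values for arbitrarily
small $\e$. This family is weakly coherent but not coherent. So all convex continuous energies
on this laminate have a $\Gamma$-limit, while some nonconvex one does not.
\end{ex}

\begin{ex}\label{kakeya}
The subsequence in Corollary \ref{rough}(ii) is needed. Let $d=m=N=1$, $\Om=(0,1)$ and
$A_\e=1/\e$. The Cantor set $\Sigma:=\{\sum_{j\ge1}\delta_j4^{-j}:\delta_j\in\{0,1\}\}$ satisfies
$\Sigma+2\Sigma=[0,1]$. On the other hand $\Sigma\times\Sigma$ is purely unrectifiable and has finite length,
so $|\Sigma+\lambda\Sigma|=0$ for a.e.\ $\lambda$ by Besicovitch's projection theorem \cite[Chapter 18]{Mat}.
By Fubini's theorem, the $\sigma$-compact set
\[
E:=\bigl\{\bigl(x,\ s+2t+(j+t)x\bmod1\bigr):\ x\in\Om,\ s,t\in\Sigma,\ j\in\N\bigr\}
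\]
is null. For $f=(2-\chi_E)|z|^p$ we thus have $(f^\tau)_{hom}=2|z|^p$. Yet every $\tau$ can be written
as $s+2t$ with $s,t\in\Sigma$, and then $f^\tau(x,x/\e,z)=|z|^p$ whenever $1/\e\in t+\N$.
\end{ex}

\begin{ex}\label{growth}
Coerciveness cannot be dropped, even for continuous convex integrands and separated scales.
Let $d=m=1$, $\Om=(0,1)$ and $A_hx=(hx,h^2x)$. The set
\[
Z:=\bigcup_{h\ge1}\{(t,ht):0\le t\le h^{-2}\}\subset\T^2
\]
is compact and null. If $a$ is a continuous increasing function of $\dist(\cdot,Z)$ which vanishes
slowly enough at $0$, then $a=0$ on $Z$ and $a^{-1/(p-1)}\in L^1(\T^2)$. For $f=a(y)|z|^p$, H\"older's
inequality shows that \eqref{cell} is at least $c|z|^p$ with $c>0$. However, $a(A_hx)$ vanishes on all
the intervals $[j/h,j/h+h^{-3}]$. Every element of $L^p(\Om)$ is a limit of Lipschitz functions $u_h$
whose derivatives are supported in these intervals, so the $\Gamma$-limit is zero.

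The exponent $p=1$ must be excluded as well. Let $f=a(x)|z|$, where $a=1$ on a dense open subset
of $(0,1)$ of measure less than one, and $a=2$ elsewhere. This integrand is admissible. At
$u(x)=x$ the $\Gamma$-limit is $1$, since the derivative can be concentrated on the open set, while
the formula gives $\int_0^1a\,dx>1$.
\end{ex}

\end{document}
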